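\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}\newcommand{\fm}{\mathfrak m}
\newcommand{\Gd}{\check G}\newcommand{\Ld}{\check L}\newcommand{\Td}{\check T}
\newcommand{\eps}{\varepsilon}
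\newcommand{\qq}{[\![q]\!]}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\amb}{\mathrm{amb}}\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Quantum cohomology of zero loci in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth zero locus of a completely reducible, globally generated
homogeneous bundle $\cE$ on any $X=G/P$, with $c_1(X)-c_1(\cE)$ ample. We give a
presentation of the ambient quantum cohomology ring of $Y$ over the integers,
by the same equations in all types. When $\cE$ is ample we also determine the
products of vanishing classes. In particular, the presentation of the quantum
cohomology of minuscule varieties due to Chaput, Manivel and Perrin extends to
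all their complete intersections of positive index.
\end{abstract}

\section{Introduction}

A presentation of the cohomology ring of a Fano manifold always deforms to a
presentation of its small quantum cohomology ring \cite{ST}. The problem is to
find the deformed relations. For a minuscule variety $X$, Chaput, Manivel and
Perrin \cite[Theorem 1.1]{CMP} showed that there is a minimal homogeneous
presentation $H^*(X,\ZZ)=\ZZ[H,I_2,\dots,I_p]/(R_1,\dots,R_p)$, with $H$ the
hyperplane class and $R_p$ of maximal degree, such that
\begin{equation}\label{cmp}
QH^*(X)=\ZZ[q,H,I_2,\dots,I_p]/(R_1,\dots,R_{p-1},R_p+q).
\end{equation}
We extend this result, with integer coefficients and explicit relations, to zero
loci of homogeneous bundles on arbitrary rational homogeneous spaces.

Let $X=G/P$, and let $\cE$ be a direct sum of irreducible, globally generated
homogeneous bundles, with weights $\nu_1,\dots,\nu_r$. Let $Y$ be the zero locus
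of a transversal section. We say that the pair $(X,\cE)$ is \emph{Fano} if
$c_1(X)-c_1(\cE)$ is ample. Curves in $Y$ are recorded by their class in $X$, so
the quantum parameters $q_i$ are those of $X$. The image of $H^*(X,\ZZ)[q]$ in
$QH^*(Y,\QQ)$ is denoted by $QH^*_\amb(Y)$.

The Lie algebra of the Langlands dual group has a decomposition
$\fg=\fu\oplus\fl\oplus\fu_-$ attached to $P$. Let $U$ and $\Ld$ be the groups
with Lie algebras $\fu$ and $\fl$, and let $\psi\in\fg^*$ be the sum of the
coordinates along the simple root vectors. For $u\in U$, let $\xi_0$ and $\xi_-$
be the restrictions of $u^{-1}\psi$ to $\fl$ and to $\fu_-$. Each $\nu_a$ is both a
linear form on a Cartan subspace of $\fl^*$ and a cocharacter of $\Ld$. So the
formulas
$$e(\mu)=\prod_a\nu_a(\mu),\qquad \eps(\mu)=\prod_a\nu_a(\mu)^{\nu_a}$$
define an invariant polynomial $e$ on $\fl^*$ and an equivariant rational map
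$\eps$ from $\fl^*$ to $\Ld$. Finally, to each $q_i$ corresponds a linear form
$\chi_i$ on $\fu_-$, supported on a single root space. Details are in section
\ref{sec-eq}.

\begin{theo}\label{main}
Let $(X,\cE)$ be a Fano pair. Then $QH^*_\amb(Y)$ is a subring of $QH^*(Y,\QQ)$,
and as a graded $\ZZ[q]$-algebra
$$QH^*_\amb(Y)\simeq\cA_0/\Ann\big(e(\xi_0)\big),\qquad\text{where}\quad
\cA_0=\ZZ[U][q]\Big/\Big(\xi_--\sum_iq_i\,\eps(\xi_0)\chi_i\Big).$$
\end{theo}

The algebra $\cA_0$ has $\dim X$ generators and $\dim X$ relations. Proposition
\ref{borel} gives a shorter, Borel type presentation over $\QQ$. If $\cE=0$ and $X$
is minuscule, only the relation of top degree contains $q$, and we recover
(\ref{cmp}) without case by case computations (Remark \ref{recover}).

When $\cE$ is ample, the only classes which are not ambient are the vanishing
classes $H_\van$ in the middle degree, and we can describe the whole ring.

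\begin{theo}\label{whole}
Assume moreover that $\cE\ne0$ is ample, that $n=\dim Y\ge1$ and that $H_\van\neq0$.
Then the functions on $U$ which vanish at $u=1$ annihilate $H_\van$. For
$v,v'\in H_\van$,
$$v*v'=(v,v')\,\omega+v\circ v',\qquad v\circ v'\in H_\van[q],$$
where $\omega$ is the unique rational ambient element of degree $n$ which is
annihilated by these functions and is the class of a point modulo $q$.
\begin{itemize}
\item[(i)] If $\omega$ vanishes at $u=1$, then $v\circ v'=0$.
\item[(ii)] Otherwise the monodromy group of $Y$ is finite, and over an algebraic
closure $\Bbbk$ of $\QQ(q)$ we have
$QH^*(Y)_\Bbbk\simeq QH^*_\amb(Y)_\Bbbk\times\Bbbk^{\dim H_\van}$.
\end{itemize}
\end{theo}

For minuscule varieties these results take the following form. We denote by
$F_o\subset\PP T_oX$ the variety of lines through a point.

\begin{coro}\label{minuscule}
Let $X$ be minuscule, with the presentation (\ref{cmp}). Let $Y\subset X$ be a
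smooth complete intersection of positive dimension and of degrees
$d_1,\dots,d_r$, with $\sum d_a<c_1(X)$. Then $QH^*_\amb(Y)$ is the quotient of
$$\ZZ[q,H,I_2,\dots,I_p]\Big/\Big(R_1,\dots,R_{p-1},\ R_p+q\prod_a(d_aH)^{d_a}\Big)$$
by the annihilator of $H^r$, and $H,I_2,\dots,I_p$ annihilate $H_\van$. The
generator $H$ is the hyperplane class, to which one must add
$\deg(F_o)\,d_1!\cdots d_r!\,q$ when $\sum d_a=c_1(X)-1$.
\end{coro}

Several cases were already known. For $\cE=0$ our equations are those of Peterson.
His presentation was proved for all $G/P$ by Chow \cite{Ch}, with $2$ or $3$
inverted when $G$ is not simply laced. Complete intersections in projective space
were treated by Beauville, Givental, and Collino and Jinzenji \cite{Be,Gi,CJ}. For
sums of line bundles, the substitution in Corollary \ref{minuscule} is the one
suggested by the quantum Lefschetz theorem for $J$-functions \cite{Kim,CG}.
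Bundles of higher rank on flag varieties of type $A$ can be approached over $\QQ$
through the abelian/nonabelian correspondence \cite{BCK,CKS}, which uses their
description as quotients of vector spaces. Particular zero loci were studied in
\cite{CP,BM,BGL,BBP}. To our knowledge, no general presentation was available for
bundles of higher rank in the other types, even over $\QQ$.

Our proof does not use any of these computations. We work on the total space $V$
of $\cE^*$, and show that its equivariant quantum cohomology is determined by the
absence of poles in its Seidel elements (Proposition \ref{rigid}). We then find
elements with the same properties in the ring defined by our equations. Quantum
Serre duality \cite{CG,IMM} transfers the result to $Y$. Shift operators were used
in a similar spirit for toric varieties by Iritani \cite{Ir}, and our uniqueness
statement plays the role of Givental's in \cite{Gi}. The map $\eps$ is the Euler
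section of Teleman \cite{Te}, see also \cite{CCL}. Our Seidel elements adapt
Rietsch's description of the Peterson variety \cite{Ri}. The division by the
annihilator of an Euler class appears for toric complete intersections in
\cite{MM}.

The Fano hypothesis can be dropped if one uses rational coefficients and allows a
mirror map (Theorem \ref{general}). We do not compute this map. We also leave aside
the non-ambient classes when $\cE$ is not ample.

\tableofcontents

\section{Homogeneous bundles and the dual group}\label{sec-eq}

In this section we write down an equivariant version of the equations, and check
that they define a flat deformation of the equivariant cohomology of $X$.

\subsection{Notation}

We may assume that $G=G'\times\CC^*$, where $G'$ is reductive, with connected centre
and simply connected derived group, that $\cE$ is $G$-equivariant, and that the
cocharacter $k_0$ of the last factor acts on $\cE$ with weight $-1$. (Take
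$G'=(G_{sc}\times T_{sc})/Z(G_{sc})$.) Let $T$ be a maximal torus. Every root is
then a primitive character of $T$, and no $\nu_a$ is proportional to a root.

We suppose that $P$ contains the negative Borel subgroup, and denote by $L$ its Levi
factor. The weights of the tangent space at the base point form the set $\Gamma$ of
positive roots which are not roots of $L$. Let $\alpha_i$, $i\in I$, be the simple
roots in $\Gamma$. Choose fundamental weights $\varpi_i$ vanishing on $k_0$, and let
$D_i\in H^2_T(X)$ be the corresponding divisor classes. For a cocharacter $k$ we put
$q^k=\prod_{i\in I}q_i^{\scal{\varpi_i,k}}$. We denote by $\fm$ the ideal generated
by the $q_i$. Cohomology is graded by complex degree, and
$$\deg q_i=\Big\langle\sum_{\gamma\in\Gamma}\gamma-\sum_a\nu_a,\ \alpha_i^\vee\Big\rangle.$$
The pair is Fano exactly when these degrees are positive.

On the $T$-stable curve with tangent weight $\gamma\in\Gamma$, the bundle $\cE$ is a
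sum of line bundles of degrees $\scal{\nu_a,\gamma^\vee}$. Therefore
\begin{equation}\label{pos}
\scal{\nu_a,\gamma^\vee}\ge0,\qquad\text{and}\qquad
\scal{\nu_a,\gamma^\vee}\ge1\ \text{ if $\cE$ is ample.}
\end{equation}
In the ample case $\cE(-\sum D_i)$ is still globally generated.

Let $\Lambda=H^*_T(pt,\ZZ)=\ZZ[\ft]$, let $K$ be its fraction field and
$\lambda$ the tautological point of $\ft$. The fixed points of $X$ are indexed by the
set $W_X$ of minimal representatives of $W/W_L$. Its longest element $w_X$ has
$\Gamma$ as its set of inversions. We write $\lambda_w=w^{-1}\lambda$ and
$k_w=w^{-1}k$. Recall that
$H^*_T(X,\QQ)=\Lambda_\QQ\otimes_{\QQ[\ft]^W}\QQ[\ft]^{W_L}$, and that
$J\in\QQ[\ft]^{W_L}$ restricts to $J(\lambda_w)$ at the fixed point $w$.

Let $\Gd\supset\Ld\supset\Td$ be the split groups over $\ZZ$ dual to
$G\supset L\supset T$. Let $N$ and $N_-$ be the maximal unipotent subgroups of $\Gd$,
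let $N_L=N\cap\Ld$, and let $U\subset N$ have the roots $\gamma^\vee$,
$\gamma\in\Gamma$. The letters $\fg,\fl,\fn,\fn_L,\fu,\fu_-$ denote Lie algebras on
this dual side, and groups act on $\fg^*$ by the coadjoint action. We view $\ft$ as
the space of linear forms on $\fg$ which vanish on the root spaces. For a character
$\nu$ of $T$ and a scalar $c$, let $c^\nu\in\Td$ be the value at $c$ of the
corresponding cocharacter. We denote by $q$ also the central element
$\prod q_i^{\varpi_i}$ of $\Ld$.

Fix Chevalley generators $E_j,F_j$. The form $\psi\in\fg^*$ is equal to $1$ on each
$E_j$, and to $0$ on the other root spaces and on the Cartan subalgebra. Write
$\psi=\psi_U+\psi_L$ according to $\fg^*=\fu^*\oplus\fl^*\oplus\fu_-^*$. Let
$\dot w_X$ be the product of the elements $\dot s_j=\exp(F_j)\exp(-E_j)\exp(F_j)$
along a reduced expression. It sends the generators $E_j$ of $\fl$ to generators of
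$\fg$ \cite[9.3.5]{Sp}. Hence
\begin{equation}\label{chi}
\dot w_X^{-1}\psi=\psi_L+\chi,\qquad \chi=\sum_{i\in I}\chi_i,
\end{equation}
where $\chi_i\in\fu_-^*$ is a generator of the weight space of weight
$\theta_i=w_L\alpha_i^\vee$, and $w_L$ is the longest element of $W_L$. The forms
$\psi_U$ and $\chi_i$ are fixed by $N_L$.

We shall often use Kostant's theorem \cite[Theorem 1.2]{Ko}: over $\QQ$, the
invariant polynomials make $\psi+\fn^\perp$ a trivial $N$-torsor over $\ft/W$.

\subsection{The equations}

The function $e=\prod\nu_a$ is $W_L$-invariant and the map
$\eps(\mu)=\prod\nu_a(\mu)^{\nu_a}$ is $W_L$-equivariant. So over $\QQ$ they extend to
an invariant polynomial $e$ on $\fl^*$ and an equivariant rational map $\eps$ from
$\fl^*$ to $\Ld$. The element $\eps(x)$ fixes $x$.

\begin{lemm}\label{poly}
The map $\eps$ is regular where $e\ne0$. The maps $x\mapsto\eps(x)\chi_i$ are
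polynomial on $\fl^*$, with integer coefficients. If $\cE$ is ample, they are
divisible by $e$ over $\QQ$.
\end{lemm}

\begin{proof}
Near a $W_L$-orbit on which $e\neq0$, choose a branch of the logarithm near each of
the values taken by the $\nu_a$. Then $\sum_a(\nu_a\log\nu_a-\nu_a)$ is holomorphic
and $W_L$-invariant. It defines an invariant holomorphic function $h$ on the
corresponding open subset of $\fl^*$. We have $\eps(x)=\exp(dh_x)$ for regular
$x\in\ft$, hence for general $x$. This proves the first claim.

For $x=l\mu$ with $l\in\Ld$ and $\mu\in\ft$, we have
$\eps(x)\chi_i=l\eps(\mu)l^{-1}\chi_i$. The eigenvalues of $\eps(\mu)$ on $\fu_-^*$ are
the products $\prod_a\nu_a(\mu)^{\scal{\nu_a,\gamma^\vee}}$, which are polynomials by
(\ref{pos}). So $\eps(x)\chi_i$ is also regular on the regular semisimple locus. It is
thus regular in codimension one, hence polynomial. In the ample case the same
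argument applies to $\eps(x)\chi_i/e(x)$.

Finally, the pull-back of $\eps(x)\chi_i$ to $\Ld\times\ft$ is defined over $\ZZ$. The
map $\Ld\times\ft\to\fl^*$ is dominant in every characteristic, since its differential
is onto where no root vanishes, and the roots are primitive. So no prime can occur
in a denominator.
\end{proof}

\begin{defi}
For $u\in U$, write $\xi=u^{-1}(\psi+\lambda)=\psi_U+\xi_0+\xi_-$, with $\xi_0\in\fl^*$
and $\xi_-\in\fu_-^*$. Let $\cA$ be the quotient of $\Lambda[U][q]$ by the components
of the equation
\begin{equation}\label{eq}
\xi_-=\sum_{i\in I}q_i\,\eps(\xi_0)\chi_i .
\end{equation}
We denote by $\hA$ its $\fm$-adic completion, by $\hA_\QQ$ that of $\cA\otimes\QQ$, and by
$\cA_0$ its specialization at $\lambda=0$. We put $H_i=\varpi_i(\xi_0)$, and write $e$
for $e(\xi_0)$.
\end{defi}

Give the coordinate of $U$ along $\gamma^\vee$ the degree
$\mathrm{ht}(\gamma^\vee)$. The component of (\ref{eq}) of weight $\gamma^\vee$ is then
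homogeneous of degree $\mathrm{ht}(\gamma^\vee)+1$. Indeed
$\eps(cx)=c^{\sum\nu_a}\eps(x)$, and
$1+\mathrm{ht}(\theta_i)=\scal{\rho+w_L\rho,\alpha_i^\vee}
=\scal{\sum_\Gamma\gamma,\alpha_i^\vee}$.

\begin{lemm}\label{free}
(i) Over any field, the only solution of (\ref{eq}) with $\lambda=0$ and $q=0$ is $u=1$.

(ii) The algebra $\hA$ is free of finite rank over $\Lambda\qq$. For a Fano pair, $\cA$
is free of finite rank over $\Lambda[q]$.

(iii) The algebra $\cA/\fm\cA$ is \'etale over the open subset of $\Spec\Lambda$ where no
root vanishes.
\end{lemm}

\begin{proof}
Let $\check P_-$ be the parabolic subgroup with Lie algebra $\fl\oplus\fu_-$. For $q=0$
the equations define an open subscheme of
$$Z_\lambda=\{g\check P_-:\ \psi+\lambda\text{ vanishes on }\Ad(g)\fu_-\}.$$
Take a point of $Z_0$, and write $g=g'\dot w$ with $g'\in N_-$. The form $g'^{-1}\psi$
is still equal to $1$ on each $E_j$, so $-w\Gamma$ contains no simple root. Thus
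$w^{-1}$ sends every positive root to a positive root or a root of $L$, and
$w\in W_L$. This proves (i).

Hence, over any field, the equations modulo $\fm$ and the coordinates of $\lambda$ form
a homogeneous regular sequence. The Hilbert series of $\cA/\fm\cA$ and of
$\cA_0/\fm\cA_0$ do not depend on the field, and $\cA/\fm\cA$ is free of finite rank
over $\Lambda$. A deformation of a regular sequence defines a flat family, so a
homogeneous basis lifts to a basis of $\hA$. If the $q_i$ have positive degrees it
lifts to a basis of $\cA$, by the graded Nakayama lemma.

If no root vanishes on $\lambda$, then in any characteristic $\psi+\lambda$ is conjugate
to $\lambda$ by a unique element of $N_-$, as one sees by induction on the height.
After this conjugation $Z_\lambda$ is projective and $\Td$-stable. Its tangent space at
a fixed point is the kernel of a diagonal matrix with entries $\pm\alpha(\lambda)$,
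so it is zero. Each connected component contains a fixed point, hence $Z_\lambda$ is
finite and reduced. With (ii), this proves (iii).
\end{proof}

\subsection{The Borel form}

For $x\in\fl^*$ with the same restriction to $\fn_L$ as $\psi_L$, let
$\cL(x)=\psi_U+x+\sum_iq_i\eps(x)\chi_i$. We extend each $J\in\QQ[\ft]^W$ to an
invariant polynomial on $\fg^*$.

\begin{prop}\label{borel}
The polynomials $\mu\mapsto J(\cL(\psi_L+\mu))$ are $W_L$-invariant, and
$$\cA\otimes\QQ\simeq\Lambda_\QQ\otimes\QQ[\ft]^{W_L}[q]\Big/
\Big(J(\cL(\psi_L+\mu))-J(\lambda),\ \ J\in\QQ[\ft]^W\Big).$$
In particular $(\cA/\fm\cA)\otimes\QQ=H^*_T(X,\QQ)$.
\end{prop}

\begin{proof}
Consider the scheme of tuples $(\lambda,q,x,u)$ with $u\in N$ and
$u\cL(x)=\psi+\lambda$. Since $\cL$ is $N_L$-equivariant, $l\in N_L$ acts on it by
$(x,u)\mapsto(lx,ul^{-1})$. Each orbit has exactly one point with $u\in U$, so the
quotient is $\Spec(\cA\otimes\QQ)$. By Kostant's theorem for $\Gd$, forgetting $u$
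identifies our scheme with the one defined by the equations $J(\cL(x))=J(\lambda)$.
By Kostant's theorem for $\Ld$, the variable $x$ modulo $N_L$ is a point of $\ft/W_L$.
For $q=0$ we have $J(\psi+\mu)=J(\mu)$.
\end{proof}

\section{From Seidel elements to quantum products}

We now identify $\cA$ with the equivariant quantum cohomology of the total space $V$ of
$\cE^*$. We isolate two properties which determine a deformation of $H^*_T(X)$, and
check them for both rings.

\subsection{Seidel deformations}

Let $A$ be a commutative algebra, free over $\Lambda_\QQ\qq$, with
$A/\fm A=H^*_T(X,\QQ)$. Since idempotents lift, the restriction to the fixed point $w$
lifts uniquely to a homomorphism $\pi_w:A\to K\qq$. In this way $A$ is a subring of
$K\qq^{W_X}$, and a basis of $A$ is a basis of $K\qq^{W_X}$ over $K\qq$.

For a prime $\mathfrak p$ of height one, let $A_{\mathfrak p}$ be the span of $A$ over
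$\Lambda_{\mathfrak p}\qq$. If $\mathfrak p$ contains no root, then
$A_{\mathfrak p}=\Lambda_{\mathfrak p}\qq^{W_X}$. If $\mathfrak p$ is generated by a root
$\alpha$, we write $\Lambda_\alpha$ and $A_\alpha$. By \cite{GKM},
$A_\alpha/\fm A_\alpha$ consists of the families $(x_w)$ in $\Lambda_\alpha$ with
$x_w\equiv x_{s_\alpha w}$ modulo $\alpha$. So $A_\alpha$ is a product of \emph{blocks}
of rank one or two, one for each orbit of $s_\alpha$ on the fixed points.

Call a cocharacter $k$ \emph{admissible} if $\scal{\nu_a,k_w}\le0$ for all $a$ and $w$.
Any $k$ becomes admissible after adding a large multiple of $k_0$. Put
$$c_w(k)=\prod_{\gamma\in\Gamma}\gamma(\lambda_w)^{\scal{\gamma,k_w}}
\prod_a\nu_a(\lambda_w)^{-\scal{\nu_a,k_w}}.$$
We denote by $\partial_k$ the derivative in $\lambda$ along $k$, and put
$\vartheta_i=q_i\partial/\partial q_i$ and $\vartheta=\sum\vartheta_i$.

\begin{defi}
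The algebra $A$ is a \emph{Seidel deformation} with potentials $\Phi_w\in\fm K\qq$ if
the following two conditions hold.
\begin{itemize}
\item[(S1)] For each $i\in I$, the family
$\big(\varpi_i(\lambda_w)+\vartheta_i\Phi_w\big)_w$ belongs to $A$.
\item[(S2)] For each admissible $k$ and each root $\alpha$, the family
$$S_k=\big(q^{-k_w}c_w(k)\exp(-\partial_k\Phi_w)\big)_w$$
belongs to $A_\alpha[q^{-1}]$.
\end{itemize}
\end{defi}

\begin{prop}\label{rigid}
Let $A$ and $A'$ be Seidel deformations, with potentials $\Phi$ and $\Phi'$.

(i) Suppose that $\Phi\equiv\Phi'$ modulo $\fm^\ell$, and let $q^\beta$ be a monomial
of order $\ell$. Then the coefficients $\delta_w$ of $q^\beta$ in $\Phi_w-\Phi'_w$ are
the restrictions of a class in $H^*_T(X,\QQ)$.

(ii) If $\Phi=\Phi'$, then $A=A'$.
\end{prop}

\begin{proof}
Fix $w$ and $\gamma\in\Gamma$, and let $\alpha=w\gamma$ and $w'=ws_\gamma$. Every block
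of rank two is attached to such a pair $\{w,w'\}$. Let $B\subset A_\alpha$ and
$B'\subset A'_\alpha$ be these blocks. Since $\alpha$ is primitive, there is an
admissible $k$ with $\scal{\alpha,k}=1$. Then $k_{w'}=k_w-\gamma^\vee$, and $c_w(k)$ is
the product of $\alpha$ by a unit of $\Lambda_\alpha$. By (S2), the element
$$S=\big(c_w(k)\exp(-\partial_k\Phi_w),\ \
q^{\gamma^\vee}c_{w'}(k)\exp(-\partial_k\Phi_{w'})\big)$$
lies in $B[q^{-1}]\cap K\qq^2=B$. As $q^{\gamma^\vee}\in\fm$, it reduces to
$(c_w(k),0)$ modulo $\fm$. So $(1,S)$ is a basis of $B$. We get a basis $(1,S')$ of $B'$
in the same way.

If $\Phi=\Phi'$, this shows that $A_{\mathfrak p}=A'_{\mathfrak p}$ for all primes of
height one in $\Lambda_\QQ$. The transition matrices between bases of $A$ and $A'$ then
have no poles, which proves (ii).

Under the hypothesis of (i), $S\equiv S'$ modulo $\fm^\ell$, and the coefficient of
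$q^\beta$ in $S-S'$ is
$$\big(-c_w(k)\,\partial_k\delta_w,\ 0\big).$$
The traces of $S$ and $S'$ lie in $\Lambda_\alpha\qq$. Therefore $\partial_k\delta_w$ has
at most a simple pole along $\alpha$. Since $\partial_k\alpha=1$, the function $\delta_w$
has no pole along $\alpha$. By (S1) its only possible poles are the roots $w\gamma$, so
it is a polynomial.

It remains to check that $\delta_w\equiv\delta_{w'}$ modulo $\alpha$. The displayed
coefficient is now known to lie in $B/\fm B$, for every monomial of order $\ell$. Hence
$S'$, and with it all of $B'$, lies in $B+\fm^{\ell+1}K\qq^2$. By (S1), so does the pair
$(\vartheta\Phi_v-\vartheta\Phi'_v)_{v=w,w'}$. This pair vanishes modulo $\fm^\ell$.
Writing it in the basis $(1,S)$, we see that its coefficient
$\ell\,(\delta_w,\delta_{w'})$ belongs to $B/\fm B$.
\end{proof}

\subsection{The total space of the dual bundle}

Since $\cE$ is globally generated, $V$ is projective over an affine variety and its
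evaluation maps are proper. So for $\tau\in\fm H^*_T(X,\QQ)\qq$, the big quantum product
at $\tau$ is defined on $H^*_T(X,\QQ)\qq$ without localization. We weight the curves of
class $\beta$ by $(-1)^{c_1(\cE)\cdot\beta}q^\beta$, and denote this ring by
$QH^*_T(V)_\tau$. We write $e(\cE)$ for the equivariant Euler class.

\begin{prop}\label{gw}
The ring $QH^*_T(V)_\tau$ is a Seidel deformation, for which the elements in (S1) are
$\widetilde D_i=D_i+\vartheta_i\tau$. Moreover $S_{k_0}=e(\cE)\cup a_0$ for some
$a_0\equiv1$ modulo $\fm$.
\end{prop}

\begin{proof}
We use two results from \cite{Ir}. By Proposition 2.2 there and the divisor equation,
there is an operator $M\equiv\mathrm{id}$ modulo $\fm$, with coefficients in $K(z)$, such
that
\begin{equation}\label{qde}
z\vartheta_iM(a)=M(\widetilde D_i*a)-D_i\cup M(a)\qquad\text{for }a\in H^*_T(X).
\end{equation}
An admissible $k$ is semi-negative in the sense of \cite{Ir}. By Definitions 3.9 and 3.13
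and Theorem 3.14 there, the shift operator gives a class
$\mathbb S_k1\in H^*_T(X)[z]\qq$ with
\begin{equation}\label{shift}
M(\mathbb S_k1)|_w=C_w(k,z)\cdot M(1)|_w(\lambda-kz).
\end{equation}
Here $C_w(k,z)$ is a monomial in $q$ times a rational function which is regular at $z=0$.
The weights of $V$ at $w$ are the $w\gamma$ and the $-w\nu_a$. With our sign convention,
this gives $C_w(k,0)=q^{-k_w}c_w(k)$, up to a sign and a monomial which do not depend
on $w$.

Fix $w$, put $m=M(1)|_w$, and consider the linear form $\pi(a)=M(a)|_w/m$. Let
$D=\sum D_i$ and $\widetilde D=\sum\widetilde D_i$. From (\ref{qde}),
$$z\vartheta_i\log m=\pi(\widetilde D_i)-D_i|_w,\qquad
z\vartheta\pi(a)=\pi(\widetilde D*a)-\pi(\widetilde D)\pi(a).$$
Apply the second equation to the classical idempotent $1_v$ of a fixed point $v\ne w$. It
expresses a coefficient of order $\ell$ of $\pi(1_v)$, multiplied by
$\ell z+D|_w-D|_v$, in terms of coefficients of $\pi$ of lower order. Since
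$D|_w\neq D|_v$ and $\pi(1)=1$, we see by induction that $\pi$ is regular at $z=0$.
Its value there is a normalized eigenvector for the transpose of $\widetilde D*$, so it
is $\pi_w$. The first equation now gives
$$\log m=\Phi_w/z+(\text{terms regular at }z=0),\qquad
\vartheta_i\Phi_w=\pi_w(\widetilde D_i)-D_i|_w .$$
This is (S1). Dividing (\ref{shift}) by $m$ and letting $z=0$, we get (S2).

The class $\mathbb S_{k_0}1$ is a push-forward, by an evaluation map, from spaces of
stable maps to the total space of $\cE^*\boxtimes\cO(-1)$ over $X\times\PP^1$, of degree
one over $\PP^1$. As $\cE^*$ is a subbundle of a trivial bundle, all these maps lie in
the zero section. So $S_{k_0}$ is supported on $X\subset V$, and is a multiple of
$e(\cE)$. Modulo $\fm$ its restrictions are $c_w(k_0)=e(\cE)|_w$.
\end{proof}

\begin{lemm}\label{integral}
For a Fano pair, the small quantum product of $V$ preserves $H^*_T(X,\ZZ)[q]$.
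\end{lemm}

\begin{proof}
Let $Z$ be the bundle of lines in $\cE^*\oplus\cO$. The divisor $Z_\infty=Z-V$ is nef and
relatively ample, and $-K_Z=(r+1)Z_\infty+c_1(X)-c_1(\cE)$. So $Z$ is Fano. Consider the
finite dimensional approximation $Z_\ell\to(\PP^\ell)^{\dim T}$ of its Borel
construction. The relative anticanonical class becomes ample after adding a multiple of
the sum of the hyperplane classes, and this multiple does not depend on $\ell$. Thus
$Z_\ell$ is Fano for large $\ell$.

On a Fano manifold, the three point invariants of genus zero of integral classes are
integers \cite[Theorem 7.1.1]{MS}; see \cite{LT} for the comparison of the symplectic
and algebraic definitions. The invariants of $Z_\ell$ in the classes of the fibres
compute the equivariant invariants of $Z$. So the equivariant quantum product of $Z$ is
integral.

A connected curve of degree zero on $Z_\infty$ is contained either in $Z_\infty$ or in
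$V$. The product of $V$ is therefore obtained from that of $Z$ by keeping these classes
and restricting to $V$. This restriction is onto in integral equivariant cohomology.
\end{proof}

\subsection{Seidel elements from the dual group}

For regular $\lambda$, let $g_\lambda\in N_-$ be defined by $g_\lambda\lambda=\psi+\lambda$.
For $w\in W$, let $n_w(\lambda)\in N$ be the element which sends $\psi+\lambda$ to
$\psi+w\lambda$. Then $a_w(\lambda)=g_{w\lambda}^{-1}n_w(\lambda)g_\lambda$ is a
representative of $w$ in the normalizer of $\Td$, and
$a_{ww'}(\lambda)=a_w(w'\lambda)a_{w'}(\lambda)$.

\begin{lemm}\label{cocycle}
We have $a_{w_X}(\lambda)=\dot w_X\prod_{\gamma\in\Gamma}\gamma(\lambda)^{-\gamma}$.
\end{lemm}

\begin{proof}
For a simple reflection $s_j$, put $c=\alpha_j(\lambda)$. Then
$n_{s_j}(\lambda)=\exp(-cE_j)$. The element $a_{s_j}(\lambda)$ lies in a minimal parabolic
subgroup containing $N_-$, and normalizes $\Td$. So it is equal to its projection to the
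Levi factor, which is computed in $SL_2$:
$$\begin{pmatrix}1&0\\1/c&1\end{pmatrix}\begin{pmatrix}1&-c\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1/c&1\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\begin{pmatrix}1/c&0\\0&c\end{pmatrix}.$$
Thus $a_{s_j}(\lambda)=\dot s_j\,c^{-\alpha_j}$. Now multiply along a reduced expression.
\end{proof}

\begin{prop}\label{lax}
The ring $\hA_\QQ$ is a Seidel deformation, for which the elements in (S1) are the $H_i$.
Moreover $S_{k_0}=e$.
\end{prop}

\begin{proof}
\emph{Step 1: construction.} Work over $\cA_\QQ[q^{-1},e^{-1}]$, and let
$j=q\,\eps(\xi_0)\in\Ld$. Equation (\ref{eq}) reads $\xi_-=j\chi$. By (\ref{chi}), the
forms $j^{-1}\xi$ and $\dot w_X^{-1}\psi$ agree on
$\fn_L\oplus\fu_-=\Ad(\dot w_X^{-1})\fn$. By Kostant's theorem there is a unique $v\in N$
with $\dot w_Xj^{-1}\xi=v(\psi+\lambda)$. The element
$$b=u\,j\,\dot w_X^{-1}v$$
then fixes $\psi+\lambda$. After applying $\pi_w$, it is of the form
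$g_\lambda t_wg_\lambda^{-1}$ with $t_w\in\Td$.

For dominant $k$, the values $k(t_w)^{\pm1}$ are highest weight matrix coefficients of
$b^{\pm1}$. Hence, for every $k$, the family $(k(t_w)^{-1})_w$ comes from
$\cA_\QQ[q^{-1},e^{-1}]$. The functions $e(\lambda_w)$ are units of $\Lambda_\alpha$, so
$e$ is invertible in $\hA_\alpha$, and this family lies in $\hA_\alpha[q^{-1}]$. Since
$k_0$ is a character of $\Gd$, for $k=k_0$ the family is $k_0(j)^{-1}=e$. It remains to
find potentials such that
\begin{equation}\label{goal}
\pi_w(H_i)=\varpi_i(\lambda_w)+\vartheta_i\Phi_w,\qquad
k(t_w)^{-1}=q^{-k_w}c_w(k)\exp(-\partial_k\Phi_w).
\end{equation}

\emph{Step 2: the leading term.} Fix $w$, apply $\pi_w$, and write $\lambda'=\lambda_w$.
The action of $N_L$ used in Proposition \ref{borel} does not change $b$. So, allowing
$u\in N$, we may assume that $\xi_0=\psi_L+\mu$, with $\mu\in\ft(K\qq)$ congruent to
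$\lambda'$ modulo $\fm$. Write $\xi_0=l\mu$ with $l\in N_-\cap\Ld$. Then $j=lyl^{-1}$,
where $y=q\,\eps(\mu)$. Both $j\chi$ and $j^{-1}\psi_U$ vanish modulo $\fm$, so that
$$\xi\equiv\psi+\lambda',\qquad\dot w_Xj^{-1}\xi\equiv\psi+w_X\lambda'\pmod\fm.$$
Therefore $u=n_w(\lambda')u'$ and $v=v'n_{w_Xw^{-1}}(\lambda)$, with $u',v'\in N(K\qq)$
congruent to $1$. Substitute this in $t_w=g_\lambda^{-1}bg_\lambda$, and use
$a_{w_Xw^{-1}}(\lambda)=a_{w_X}(\lambda')a_w(\lambda')^{-1}$. Lemma \ref{cocycle} gives
$$t_w=w\Big(t'\prod_{\gamma\in\Gamma}\gamma(\lambda')^{-\gamma}\Big),\qquad
t'=g_{\lambda'}^{-1}u'\,j\,\dot w_X^{-1}v'g_{w_X\lambda'}\dot w_X\in\Td .$$
The second equality can be written $h_1t'=yh_2$, where
$$h_1=l^{-1}u'^{-1}g_{\lambda'},\qquad h_2=l^{-1}\dot w_X^{-1}v'g_{w_X\lambda'}\dot w_X.$$
These two elements of $\Gd(K\qq)$ lie in $N_-N$ modulo $\fm$, because
$\dot w_X^{-1}N_-\dot w_X=(N_-\cap\Ld)U$. So they belong to the big cell $N_-\Td N$, with
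torus components congruent to $1$. Comparing torus components gives $t'y^{-1}\equiv1$.
We have shown that
$$t_w=t^0\exp(\zeta),\qquad
t^0=w\Big(q\,\eps(\lambda')\prod_{\gamma\in\Gamma}\gamma(\lambda')^{-\gamma}\Big),$$
where $\zeta$ has coefficients in $\fm K\qq$. Note that $k(t^0)^{-1}=q^{-k_w}c_w(k)$.

\emph{Step 3: the potential.} Differentiate with respect to $\lambda$ and $q$, and pair
$db\,b^{-1}$ with $\psi+\lambda$. Since $b\in N_-\Td$, we get
$$\scal{\lambda,d\log t_w}=\psi(du\,u^{-1})+\scal{\xi_0,dj\,j^{-1}}+\psi(dv\,v^{-1}).$$
The first and last terms are exact, as $\psi$ is a character of $\fn$. In the middle term
the contributions of $dl$ cancel, as $j$ fixes $\xi_0$. So this term is
$$\scal{\mu,d\log y}=\sum_i\varpi_i(\mu)\,d\log q_i+d\sum_a\nu_a(\mu).$$
Hence the form $\scal{\lambda,d\log t_w}-\sum\varpi_i(\mu)\,d\log q_i$ is closed. By the
formula for $t^0$, so is $\scal{\lambda,d\log t^0}-\sum\varpi_i(\lambda')\,d\log q_i$.
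Subtracting their difference from $d\scal{\lambda,\zeta}$, we find that
$$\scal{d\lambda,\zeta}+\sum_i\varpi_i(\mu-\lambda')\,d\log q_i$$
is closed. Its coefficients lie in $\fm K\qq$. Contracting each of its terms of given order
in $q$ with $\vartheta$, we see that it is $d\Phi_w$ for some $\Phi_w\in\fm K\qq$. Since
$\pi_w(H_i)=\varpi_i(\mu)$, this is (\ref{goal}).
\end{proof}

\subsection{The comparison}

\begin{theo}\label{local}
(i) There exist $\tau\in\fm H^*_T(X,\QQ)\qq$, homogeneous of degree one, and a graded
isomorphism of $\Lambda_\QQ\qq$-algebras $\hA_\QQ\simeq QH^*_T(V)_\tau$. It sends $H_i$ to
$D_i+\vartheta_i\tau$, and $e$ to $e(\cE)\cup a_0$ with $a_0\equiv1$ modulo $\fm$.

(ii) For a Fano pair, it restricts to an isomorphism of $\cA$ with the small quantum ring
$QH^*_T(V,\ZZ)$, and sends $e$ to $e(\cE)$.
\end{theo}

\begin{proof}
Let $\Phi$ and $\Phi^\tau$ be the potentials of $\hA_\QQ$ and of $QH^*_T(V)_\tau$. By (S1),
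they are homogeneous of degree one if $\tau$ is. Suppose that they agree modulo
$\fm^\ell$. By Proposition \ref{rigid}, the part of order $\ell$ of $\Phi-\Phi^\tau$ is
given by a class $\delta\in H^*_T(X,\QQ)[q]$. Replacing $\tau$ by $\tau+\delta$ does not
change the product modulo $\fm^{\ell+1}$, and adds $\ell\delta$ to $\widetilde D$. So it
adds $\delta$ to $\Phi^\tau$ modulo $\fm^{\ell+1}$. By induction we obtain $\tau$ with
$\Phi=\Phi^\tau$. The two rings are then equal, and (i) follows from Propositions \ref{gw}
and \ref{lax}.

For a Fano pair, homogeneity forces $a_0=1$, and forces $\tau$ to be a linear combination
of the $q_i$ of degree one. A multiple of the unit class does not affect the product, so
we get the small quantum ring. By Lemmas \ref{free} and \ref{integral}, $\cA$ and
$QH^*_T(V,\ZZ)$ are two graded subrings of it, free over $\Lambda[q]$.

Let $p$ be a prime number. The roots are units of the local ring $\Lambda_{(p)}$. Over this
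ring, the reductions of both algebras modulo $\fm$ are finite and \'etale, by Lemma
\ref{free} and the localization theorem. They are split over $K$, hence split. Lifting
idempotents, we see that both algebras span $\Lambda_{(p)}\qq^{W_X}$. So the transition
matrices between homogeneous bases have their coefficients in $\Lambda_\QQ$ and in every
$\Lambda_{(p)}$, that is, in $\Lambda$. They are polynomial in $q$ for degree reasons.
\end{proof}

\section{The quantum cohomology of zero loci}

In this section we pass from $V$ to the zero locus $\iota:Y\hookrightarrow X$, and prove
Theorems \ref{main} and \ref{whole}.

\subsection{Ambient classes}

\begin{lemm}\label{kernel}
The image of $\iota^*:H^*(X,\QQ)\to H^*(Y,\QQ)$ is the space of monodromy invariants, and
the Poincar\'e pairing is nondegenerate on it. The kernel of $\iota^*$ is the kernel of
the cup product with $e(\cE)$.
\end{lemm}

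\begin{proof}
The universal zero locus is a vector bundle over $X$, and it is projective over
$H^0(X,\cE)$. The first two claims follow from Deligne's theorems on invariant cycles and
on the semisimplicity of monodromy \cite[4.1.1, 4.2.6]{De}. The last one then follows from
$\int_Y\iota^*a\cup\iota^*b=\int_Xe(\cE)\cup a\cup b$.
\end{proof}

On a space of stable maps $f:C\to X$ of genus zero and class $\beta$, let $\cE_\beta$ be the
vector bundle with fibre $H^0(C,f^*\cE)$. Let $\cE_{\beta,1}$ be the subbundle of sections
vanishing at the first marked point. By \cite{KKP}, the virtual class of the space of maps
to $Y$ is the localized Euler class of $\cE_\beta$. Its push-forward to $\ev_1^{-1}(Y)$ is
therefore $\iota^!e(\cE_{\beta,1})$.

Let $\bullet_\sigma$ be the quantum product of $X$ at $\sigma$, twisted by the Euler class
of $\cE$. It is obtained by inserting $e(\cE_{\beta,1})$ and pushing forward by $\ev_1$.
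So $\iota^*$ is a homomorphism from $\bullet_\sigma$ to the quantum product of $Y$ at
$\iota^*\sigma$.

We keep one equivariant parameter $\kappa$, for the scaling of the fibres of $\cE$. Put
$$\Theta(\sigma)=\sum_{\beta,\ell}\frac{q^\beta}{\ell!}\,
\ev_{2*}\big(e(\cE_{\beta,1})\,\ev_3^*\sigma\cdots\ev_{\ell+2}^*\sigma\big).$$
The terms with $\beta=0$ add up to $\sigma$, so $\Theta$ is a bijection of
$\fm H^*(X,\QQ)[\kappa]\qq$. Let $\varphi\equiv\mathrm{id}$ be its differential at $\sigma$.
Quantum Serre duality \cite[Theorem 2.11(2)]{IMM} says that
\begin{equation}\label{serre}
e(\cE)\cup(a\bullet_\sigma b)=\varphi(a)*\big(e(\cE)\cup b\big),
\end{equation}
where $*$ is the product of $V$ at $\Theta(\sigma)$, with our sign convention.

\begin{theo}\label{general}
For any pair $(X,\cE)$ there is $\sigma\in\fm H^*(X,\QQ)\qq$, homogeneous of degree one, such
that the ambient quantum cohomology of $Y$ at $\iota^*\sigma$, over $\QQ\qq$, is the quotient
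of $\hA_\QQ/(\lambda)$ by the annihilator of $e$.
\end{theo}

If $c_1(X)-c_1(\cE)$ is nef, then $\sigma$ has its coefficients in $H^0\oplus H^2$. In that
case we get the small quantum ring, after a change of the variables $q_i$.

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Restrict Theorem \ref{local} to the torus $k_0(\CC^*)$, and take
$\sigma=\Theta^{-1}(\tau)$. The class $e(\cE)$ becomes invertible when $\kappa$ is inverted,
so (\ref{serre}) shows that $\varphi$ is a ring isomorphism from $\bullet_\sigma$ to $*$. It
also gives
\begin{equation}\label{serre1}
e(\cE)\cup a=\varphi(a)*e(\cE).
\end{equation}
Now set $\kappa=0$. The homomorphism $\iota^*\varphi^{-1}$ maps the quantum ring of $V$ onto
the ambient quantum ring of $Y$. By Lemma \ref{kernel} and (\ref{serre1}), its kernel is the
annihilator of $e(\cE)$ for the product $*$. The element $e$ corresponds to
$\varphi(a_0)*e(\cE)$, and $\varphi(a_0)$ is a unit. So it has the same annihilator. This
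proves Theorem \ref{general}.

For a Fano pair, $\sigma=\tau-\Theta(0)$ is a multiple of the unit class. The products are
then the small ones, and $\varphi$ is the differential of $\Theta$ at $0$. If $b$ is an
integral class, so is $e(\cE)\cup\varphi^{-1}(b)=b*e(\cE)$. Since $e(\cE)$ is monic in
$\kappa$, the class $\varphi^{-1}(b)$ is integral. The map $\varphi^{-1}$ is graded and is the
identity modulo $\fm$, so it is an automorphism of $H^*(X,\ZZ)[\kappa,q]$. Theorem \ref{main}
now follows from Theorem \ref{local}(ii).
\end{proof}

For a Fano pair, the divisor equation gives $\varphi(D_i)=D_i+\vartheta_i\Theta(0)$. So the
isomorphism of Theorem \ref{main} satisfies
\begin{equation}\label{divisor}
H_i\longmapsto D_i+\vartheta_i\big(\tau-\Theta(0)\big),
\end{equation}
and the correction term vanishes unless $\deg q_i=1$.

\subsection{Vanishing classes}

Assume now that the pair is Fano, that $\cE\ne0$ is ample, and that $n=\dim Y\ge1$. By
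Sommese's theorem \cite[Theorem 7.1.1]{La}, $\iota^*$ is bijective below the middle degree.
So $Y$ is connected, and the orthogonal complement $H_\van$ of the ambient classes lies in
$H^n(Y,\QQ)$. We identify $\cA_0$ with $QH^*(V,\ZZ)$, and denote by $\aug(a)\in\ZZ[q]$ the
component of $a$ in $H^0(X)[q]$.

\begin{lemm}\label{aug}
The map $\aug$ is the evaluation at $u=1$, and $\tau=0$.
\end{lemm}

\begin{proof}
Since $\cE$ is ample, all complete curves of $V$ lie in the zero section. The quantum
corrections are therefore multiples of $e(\cE)$, and $\aug$ is a homomorphism of
$\ZZ[q]$-algebras which kills $e$. It defines a solution of (\ref{eq}) with $\lambda=0$,
whose right hand side vanishes by Lemma \ref{poly}. By Lemma \ref{free}(i), this solution is
$u=1$. In particular $\vartheta_i\tau=\aug(H_i)=0$.
\end{proof}

\begin{prop}\label{action}
For $a\in H^*(X)$ and $v\in H_\van$, we have $\iota^*a*v=\aug(\varphi(a))\,v$.
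\end{prop}

\begin{proof}
The ambient classes form a subring, so $\iota^*a*v$ is orthogonal to them. It is enough to
compute the invariants $\scal{v,v',\iota^*a}_\beta$ for $v'\in H_\van$ and $a$ homogeneous.
We use Chow groups with rational coefficients. Let
$\ev=(\ev_1,\ev_2):\overline M_{0,3}(X,\beta)\to X\times X$, and put
$$Z_Y=\ev_*\big(\ev_3^*a\cap[\overline M_{0,3}(Y,\beta)]^{vir}\big),\qquad
Z_X=\ev_*\big(\ev_3^*a\cdot e(\cE_{\beta,1})\big).$$
These are cycles on $Y\times Y$ and $X\times X$, and $(1\times\iota)_*Z_Y=(\iota\times1)^!Z_X$.
We may assume that $Z_Y$ has dimension $n$. Otherwise both the invariants and the coefficient
of $q^\beta$ in $\aug(\varphi(a))$ are zero.

Sections of $\cE$ can be prescribed at two distinct points of $X$. So over the complement of
the diagonal, the map $\cE_\beta\to\ev_1^*\cE\oplus\ev_2^*\cE$ is onto. Multiply the Euler
class of its kernel by $\ev_3^*a$, push forward, and extend the result to a cycle $Z$ on
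$X\times X$, of dimension $n+2r$. By excision, there are numbers $c$ and $c'$ such that
$$Z_Y=(\iota\times\iota)^!Z+c\,[\Delta_Y],\qquad
Z_X=\mathrm{pr}_2^*e(\cE)\cdot Z+c'\,[\Delta_X].$$
Apply $(1\times\iota)_*$ to the first equality and $(\iota\times1)^!$ to the second. Both
diagonals give the graph of $\iota$, so $c=c'$.

Since $\dim Z>\dim X$, we have $\mathrm{pr}_{2*}Z=0$, and thus $\mathrm{pr}_{2*}Z_X=c\,[X]$.
This means that $c$ is the coefficient of $q^\beta$ in $\aug(\varphi(a))$. On the other hand,
the K\"unneth components of $(\iota\times\iota)^!Z$ are ambient. Hence
$\scal{v,v',\iota^*a}_\beta=c\,(v,v')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
By Lemma \ref{aug} and Proposition \ref{action}, $\cA_0$ acts on $H_\van$ through the
evaluation at $u=1$. As $H_\van\ne0$, the map $\aug$ factors through the ambient ring. Let
$\mathfrak a$ be its kernel there, over $\QQ$, and let $\omega$ be its Poincar\'e dual. The
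ambient component of $v*v'$ is then $(v,v')\omega$. The annihilator of $\mathfrak a$ in the
ambient ring is $\mathfrak a^\perp=\QQ[q]\omega$. Moreover $\omega$ has degree $n$ and is
the class of a point modulo $q$. This gives the stated characterization.

The bundle $\cO_{\PP(\cE)}(1)$ is very ample. By the Cayley trick, $H_\van$ is the vanishing
cohomology of the hyperplane section of $\PP(\cE)$ defined by our section. By
Picard--Lefschetz theory \cite[\S3.2]{Vo}, the monodromy acts on it absolutely irreducibly.
It has no invariants there, and it preserves the quantum product. Consider the algebra
$$B=(QH^*(Y,\QQ)/\mathfrak a)\otimes\Bbbk=\Bbbk\oplus B_0,\qquad B_0=H_\van\otimes\Bbbk,$$
in which $vv'=\aug(\omega)(v,v')+v\circ v'$. If $n$ is odd, then $v\circ v'=0$ by parity,
and $\aug(\omega)=0$ because $vv'$ is nilpotent. So suppose that $n$ is even.

If $\aug(\omega)=0$, then $B_0$ is an ideal, and $B_0^2$ is either $0$ or $B_0$. In the second
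case $B_0$ would be generated by a unique idempotent, which would be a nonzero invariant. So
$B_0^2=0$, which is (i).

If $\aug(\omega)\neq0$, then $B_0$ is not an ideal. The nilradical of $B$ is a proper ideal
stable under the monodromy, so it is zero. Thus $B\simeq\Bbbk^{1+\dim H_\van}$, and the
monodromy, which permutes the factors, is finite. Finally $\omega/\aug(\omega)$ is an
idempotent. It splits off the factor $B$ from the whole ring and a factor $\Bbbk$ from the
ambient ring, with the same complement. This proves (ii).
\end{proof}

\section{Complete intersections in minuscule varieties}

We conclude by specializing the equations to the minuscule case, and by giving two examples.

\subsection{The relation of maximal degree}

\begin{rema}\label{recover}
Let $X$ be minuscule and $\cE=0$. The weight $\theta$ of $\chi$ is then the highest root of
$\Gd$. Its height is $h-1$, where $h$ is the Coxeter number. So (\ref{eq}) has a single
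component of degree $h$. It is the only one which contains $q$, and it does so through the
term $\pm q$. All generators have degree less than $h$. Put the linear parts of the relations
in Smith normal form, degree by degree, and eliminate the generators which occur with
coefficient one. This does not use the relation of degree $h$. What remains is a minimal
presentation of the form (\ref{cmp}).
\end{rema}

\begin{proof}[Proof of Corollary \ref{minuscule}]
For $\cE=\bigoplus\cO(d_a)$ and $\lambda=0$, the element $\eps(\xi_0)$ is central in $\Ld$ and
multiplies $\chi$ by $\prod(d_aH)^{d_a}$. Also $e=d_1\cdots d_rH^r$. So $\cA_0$ is obtained
from the ring attached to the zero bundle by substituting $q\prod(d_aH)^{d_a}$ for its quantum
parameter. That ring is $QH^*(X)$, by Theorem \ref{main}, and $H$ is its hyperplane class
since $c_1(X)\ge2$. This gives the presentation. The generators $H,I_2,\dots,I_p$ vanish at
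$u=1$, so they annihilate $H_\van$.

By (\ref{divisor}) and Lemma \ref{aug}, it remains to compute $\Theta(0)$ when
$\sum d_a=c_1(X)-1$. It is $q$ times the integral of $e(\cE_{1,1})$ over a fibre of $\ev_2$,
which is the universal line $\PP(\mathcal S)\to F_o$. The Chern roots of $\mathcal S^*$ are
$0$ and the hyperplane class $\eta$ of $F_o$. If $x$ is the pull-back of $H$, a polynomial
$g(x)$ pushes forward to $(g(\eta)-g(0))/\eta$. The Euler class of the kernel of
$\mathrm{Sym}^d\mathcal S^*\to\cO(d)$ takes the value $0$ at $x=\eta$, and $d!\,\eta^d$ at
$x=0$. Since $\dim F_o=c_1(X)-2=\sum d_a-1$, we get
$\Theta(0)=-\deg(F_o)\,d_1!\cdots d_r!\,q$.
\end{proof}

\subsection{Examples}

\begin{exam}
Let $X$ be the Cayley plane, and use the relations of \cite[Theorem 5.1]{CMP}. For a complete
intersection with $\sum d_a\le11$, the ring $QH^*_\amb(Y)$ is the quotient of
$$\ZZ[h,s,q]\Big/\Big(h\,(3s^2-6h^4s+2h^8),\ \ s^3-12h^8s+5h^{12}-q\prod_a(d_ah)^{d_a}\Big)$$
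by the annihilator of $h^r$. A smooth hyperplane section is $F_4/P_4$. For it we get the two
relations $3s^2-6h^4s+2h^8=0$ and $s^3-12h^8s+5h^{12}=qh$; compare \cite{CP}.
\end{exam}

\begin{exam}
For bundles of higher rank, let $X$ be the Lagrangian Grassmannian $\mathbb G_\omega(m,2m)$,
$m\ge2$, and work over $\QQ$. Let $\mu_1,\dots,\mu_m$ be the Chern roots of the dual
tautological bundle, and write $\nu_a=\sum_b\nu_{ab}\mu_b$. Put $E(z)=\prod_b(z+\mu_b)$. Let
$y(z)$ be the polynomial of degree less than $m$ with
$y(\mu_b)=q\prod_a\nu_a(\mu)^{\nu_{ab}}$.

As a matrix in $\mathfrak{so}_{2m+1}$, the element $\cL$ has diagonal blocks of sizes $m,1,m$,
and its two other corner blocks vanish. Computing its characteristic polynomial by a Schur
complement, we find that the relations of Proposition \ref{borel} at $\lambda=0$ are the
coefficients of
$$zE(z)E(-z)-\tfrac12\big(y(z)E(z)-y(-z)E(-z)\big)=(-1)^mz^{2m+1}.$$
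The constant $\frac12$ does not depend on $\cE$, and can be read from the relation
$\sigma_m^2=q\sigma_{m-1}$ in $QH^*(X)$ \cite{KT}.

For instance, let $\cE$ be the dual tautological bundle. Then $y(z)=qz$ and $e=E(0)$, and one
of the relations is $e^2=qe$. Dividing by the annihilator of $e$ gives $E(z)=q+zE_1(z)$. The
displayed identity becomes the same identity for $E_1$, with $m-1$ in place of $m$ and $y=q$.
This agrees with the fact that $Y=\mathbb G_\omega(m-1,2m-2)$.
\end{exam}

\end{document}
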